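\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\sh}{\mathsf h}
\newcommand{\sw}{\mathsf w}
\newcommand{\sz}{\mathsf z}
\newcommand{\sS}{\mathsf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
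\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\title[Global shock stability in the half space]{Global stability of viscous shocks for the Navier--Stokes--Fourier system: outflow and impermeable wall problems with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Lee and Oh proved that a weak outgoing viscous shock of the Navier--Stokes--Fourier system on the half-line attracts small $H^1$ perturbations, in the outflow and impermeable wall problems. We prove that it attracts all $H^1$ data with positive density and temperature. The admissible relative shock strength depends only on the gas, and not on the data. We also treat boundary values off the Hugoniot curve. For all data in an open neighborhood of the preceding ones, the solution converges to a shock superposed with a stationary layer (outflow) or with a self-similar thermal layer (wall). The proof uses a relative entropy with an exponentially growing weight, and a nonlinear Poincar\'e-type inequality obtained from a sum-of-squares identity.
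\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A viscous, heat-conducting ideal gas on $\R_+=(0,\infty)$ is governed by the Navier--Stokes--Fourier (NSF) system
\begin{equation}\label{NSF}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
E_t+(uE+pu)_x=\kappa\theta_{xx}+\mu(uu_x)_x .
\end{cases}
\end{equation}
Here $p=R\rho\theta$, $E=\rho(c_v\theta+u^2/2)$, $c_v=R/(\gamma-1)$, and $R,\mu,\kappa>0$, $\gamma>1$ are constants. We write $U$ for the state of the gas, fix a far-field state $U_+=(\rho_+,u_+,\theta_+)$, and prescribe
\begin{equation}\label{BC}
u(t,0)=u_b,\qquad \theta(t,0)=\theta_b>0 .
\end{equation}
\noindent Case 1. Outflow problem: $u_b<0$.

\noindent Case 2. Impermeable wall problem: $u_b=0$.

\smallskip
An initial datum $U_0=(\rho_0,u_0,\theta_0)$ is called \emph{admissible} if
\[
U_0-U_+\in H^1(\R_+),\qquad \inf\rho_0>0,\qquad \inf\theta_0>0,\qquad (u_0,\theta_0)(0)=(u_b,\theta_b).
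\]
A solution on $[0,T]$ is required to have positive density and temperature, $U-U_+\in C([0,T];H^1)$, and $u_{xx},\theta_{xx}\in L^2(0,T;L^2)$.

\smallskip
\noindent$\bullet$ \textbf{Viscous shocks.} We write $U_-\in S_3(U_+)$ if $U_-$ is the left state of a Lax 3-shock with right state $U_+$. Its strength is $\delta=u_--u_+>0$, its speed is $\sigma$, and $U^S(x-\sigma t)$ is the corresponding traveling wave of \eqref{NSF}. This wave can describe the large-time behavior by itself only if $(u_b,\theta_b)=(u_-,\theta_-)$, which confines the boundary values to a curve.

\smallskip
\noindent$\bullet$ \textbf{Layers.} Other boundary values have to be joined to $U_-$ by a layer $U^L$. In Case 1, a \emph{stationary layer} is a time-independent solution of \eqref{NSF}--\eqref{BC} that tends to $U_-$ at infinity. In Case 2, the \emph{thermal layer} is
\[
U^L(t,x)=\Big(\frac{p_-}{R\Theta_0(z)},\,0,\,\Theta_0(z)\Big),\qquad \frac{x}{\sqrt t}=\int_0^z\frac{R\Theta_0}{p_-},
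\]
where
\begin{equation}\label{Theta0}
d\,(\ln\Theta_0)''+\frac z2\Theta_0'=0,\qquad \Theta_0(0)=\theta_b,\quad \Theta_0(\infty)=\theta_-,\qquad d=\frac{\kappa p_-}{\gamma c_vR}.
\end{equation}

\subsection{Literature review}
For barotropic flow, the stability of an outgoing shock was proved by Matsumura--Mei \cite{MM} at a wall and by Kang--Oh--Wang \cite{KOW} with outflow. The work closest to ours is that of Huang--Lee--Oh \cite{HLO}. They treat both problems for \eqref{NSF} when the shock is weak and far from the boundary, the perturbation is small in $H^1$, the boundary values lie on the shock curve, and $U_+$ is subsonic or transonic. Their proof uses the $a$-contraction method of Kang--Vasseur \cite{KV}, in the form given for the NSF system by Kang--Vasseur--Wang \cite{KVW}. Composite waves in the inflow problem are studied in \cite{HKLO}.

The large-data theory goes back to Kazhikhov--Shelukhin \cite{KS}. Jiang \cite{J} and Li--Liang \cite{LL} obtained time-independent bounds around constant states on unbounded domains, and Wan--Wang--Zou \cite{WWZ} adapted these to weak stationary outflow layers. For isentropic shocks on the line, Zhang--Zhao \cite{ZZ} allow large $H^1$ perturbations if the strength is small in terms of the data, and Wu--Yuan \cite{WY} allow any strength if the relative energy is small. Guo--Song \cite{GS} consider large perturbations of weak fast shocks in radiative magnetohydrodynamics at a thermally insulated wall.

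\subsection{Main results}
In the first two theorems, $\delta_0>0$ is a constant that depends only on $\gamma$ and $\kappa/(R\mu)$.

\begin{theorem}[Outflow problem]\label{thm1}
Let $U_-\in S_3(U_+)$ satisfy $u_-<0$ and
\begin{equation}\label{hyp}
\delta<\delta_0\sqrt{R\theta_+},\qquad u_++\sqrt{\gamma R\theta_+}>-\frac{\gamma+1}{16}\,\delta,
\end{equation}
and let $(u_b,\theta_b)=(u_-,\theta_-)$. For every admissible datum, \eqref{NSF}--\eqref{BC} has a unique global solution. Its density and temperature are bounded above and away from zero, uniformly in time. There is a Lipschitz function $\bX$ such that, with $U^S$ evaluated at $x-\sigma t-\bX(t)$,
\begin{gather}
U-U^S\in L^\infty(0,\infty;H^1(\R_+)),\qquad (u-u^S,\theta-\theta^S)_{xx}\in L^2(0,\infty;L^2(\R_+)),\label{concl1}\\
\lim_{t\to\infty}\ \sup_{x>0}|U-U^S|=0,\qquad \lim_{t\to\infty}\dot\bX(t)=0.\label{concl2}
\end{gather}
\end{theorem}

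\begin{theorem}[Impermeable wall problem]\label{thm2}
Let $0<-u_+<\delta_0\sqrt{R\theta_+}$, let $U_-\in S_3(U_+)$ be the state with $u_-=0$, and let $(u_b,\theta_b)=(0,\theta_-)$. Then the conclusions of Theorem \ref{thm1} hold for every admissible datum.
\end{theorem}

In the third theorem the boundary values leave the shock curve.

\begin{theorem}[Shock and layer]\label{thm3}
Let $U_0^*$ be any datum covered by Theorem \ref{thm1} (respectively, Theorem \ref{thm2}). There is $\e_0>0$ with the following property. Let $\|U_0-U_0^*\|_{H^1}\le\e_0$, with $u_0(0)=0$ in the wall case, and set $(u_b,\theta_b)=(u_0,\theta_0)(0)$. Then \eqref{NSF}--\eqref{BC} has a unique global solution with datum $U_0$. Moreover, there are $U_-\in S_3(U_+)$, a stationary (respectively, thermal) layer $U^L$, and a Lipschitz function $\bX$ with $\dot\bX(t)\to0$, such that
\[
\lim_{t\to\infty}\ \sup_{x>0}\big|U(t,x)-U^L(t,x)-U^S(x-\sigma t-\bX(t))+U_-\big|=0 .
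\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorems \ref{thm1} and \ref{thm2} contain \cite[Theorems 1.1 and 1.2]{HLO}. No norm of the datum is restricted, and the datum need not resemble a shock at any position. The second condition in \eqref{hyp} admits all subsonic and transonic far fields, and a thin strip of supersonic ones.
\item Theorem \ref{thm3} gives a local answer to the question of more general asymptotic patterns raised in \cite[Remark 1.2]{HLO}.
\item We do not treat strong shocks. Also, unlike $\delta_0$, the number $\e_0$ depends on the datum, and we do not prove a uniform version of Theorem \ref{thm3}.
\end{enumerate}
\end{remark}

\subsection{Main ideas for the proof}
We work in the mass coordinate and start the reference shock far ahead of the disturbance. Its left tail is cut off at a point $Z(t)$ that only moves forward. Behind $Z$, the reference and the weight are constant, so the relative entropy is dissipated however large the solution is. Ahead of $Z$, we keep the entropy small by pushing the shock and $Z$ forward when necessary. Each push lowers the functional.

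The bounded weights of \cite{KV,HLO} do not limit the entropy far ahead of the shock. We use instead a weight close to $1+e^\xi$, where $\xi$ is the Burgers variable of the profile. Exponential weights are classical for traveling waves \cite{Sa}. Here the perturbation is as large as the shock itself, so a nonlinear inequality is needed. Lemma \ref{lem:P} supplies it, and plays the role of the nonlinear Poincar\'e inequality of \cite{KV}.

Entropy does not control the density pointwise. We therefore add to it a small multiple of the thermal dissipation that each particle has undergone. Particles ahead of $Z$ have always been ahead of $Z$, and a local version of the argument of \cite{KS,J} shows that their density is close to $\rho_+$. This makes $\delta_0$ independent of the data. We then treat times of small and of large dissipation separately; a related splitting of times appears in \cite{ZZ}.

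Finally, a thermal layer emits a sound wave of size $t^{-1/2}$, which is not square integrable in time. For Theorem \ref{thm3} we include this wave, and the response of the shock to it, in the reference.

\subsection{Organization of paper}
Section 2 collects the tools. Section 3 constructs the weight and the shift, and derives Theorems \ref{thm1} and \ref{thm2} from a priori estimates. These are proved in Sections 4 and 5. Theorem \ref{thm3} is proved in Section 6.

\section{Preliminaries}
By a choice of units, $R=\mu=\rho_+=\theta_+=1$; the new $\kappa$ is the old $\kappa/(R\mu)$. Constants $C,c>0$ depend only on $\gamma$ and $\kappa$. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in the data and in time. Constants $C_*,c_*>0$ may also depend on $\delta$ and the data, but not on time. We write $\|\cdot\|$ for the spatial $L^2$ norm. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

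As in \cite{WWZ}, let $b(t)=-u_b\int_0^t\rho(t',0)\,dt'$, $m=b(t)+\int_0^x\rho$, and $v=1/\rho$. Then $U=(v,u,\theta)$ solves
\begin{equation}\label{Lag}
v_t=u_m,\qquad u_t+p_m=\Big(\frac{u_m}v\Big)_m,\qquad c_v\theta_t+pu_m=\kappa\Big(\frac{\theta_m}v\Big)_m+\frac{u_m^2}v
\end{equation}
for $m>b(t)$, where $p=\theta/v$ and $b'\ge0$. The position $x(t,m)=\int_b^mv$ satisfies $x_t=u$. In these variables, spatial integrals are over $(b(t),\infty)$ unless indicated otherwise.

\subsection{Viscous shock waves}
In the mass coordinate the shock is $\bar U(m-st)$. Put
\[
c_+=\sqrt\gamma,\qquad \Gamma=\frac{\gamma+1}2,\qquad \mathbf r=(r_1,r_2,r_3)=\Big(-\frac1{c_+},1,\frac{\gamma-1}{c_+}\Big),\qquad \nu=1+\kappa r_3^2 .
\]
The profile and Rankine--Hugoniot equations give $\bar u+s\bar v=\sigma$ and $s^2=\gamma+\Gamma s\delta$. Hence $s=c_++\Gamma\delta/2+O(\delta^2)$. Throughout, $y=y(\xi)=e^\xi/(1+e^\xi)$.

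\begin{lemma}[{\cite{KVW}; \cite[Lemmas 2.1 and B.1]{HLO}}]\label{lem:shock}
For small $\delta$ we have $\bar u'<0$. Define $\Xi$ by $u_--\bar u=\delta\,y(\Xi)$, and translate so that $\Xi(0)=0$. Then, uniformly on $\R$,
\[
(\ln\bar v,\bar u,\ln\bar\theta)'=\bar u'\,(\mathbf r+O(\delta)),\qquad |\bar U''|\le C\delta|\bar u'|,\qquad \Xi'=\frac{\Gamma\delta}\nu(1+O(\delta)).
\]
\end{lemma}
In particular, $\Xi''=O(\delta^2)$.

\subsection{Poincar\'e-type inequality}
For $A\ge3$ and $0<B\le1/3$, set
\begin{equation}\label{weight}
\vartheta(\xi)=\frac A{A+(e^\xi-B)_+},\qquad \sa(\xi)=1+\vartheta\,(e^\xi-B)_+,\qquad \beta=\sa\, y(1-y).
\end{equation}
On $I=(\ln B,\infty)$ we have $\sa'=\vartheta^2e^\xi$, $\partial_A\sa=(1-\vartheta)^2$ and $\partial_B\sa=-\vartheta^2$. Since $1/\vartheta\le1+e^\xi$ and $\sa/\vartheta\le2(1+e^\xi)$, we have on $I$
\begin{equation}\label{wprop}
\sa'\le\sa,\qquad \beta\le2\sa',\qquad \beta^2+\big(\sa'(1-y)\big)^2\le5e^{-|\xi|}\sa' .
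\end{equation}
For a function $w$ on $I$, define
\begin{gather*}
\cM=\int_I\sa'w^2,\qquad \cN=\cM+\int_I\sa w'^2,\qquad \cY=\frac12\cM+2\int_I\beta w,\qquad \cQ=\cK-\cB,\\
\cK=\int_I\Big[\big(\sa'(1-y)+\beta\big)w^2+\frac13\sa'w^3\Big],\qquad
\cB=\int_I\Big[\sa'\Big(\frac{w^2}2+ww'\Big)+\sa w'^2\Big].
\end{gather*}
The Sobolev inequality on unit intervals gives $w^2\le Ce^{-\xi}\cN$ on $[0,\ln A]$. Integrating $w'$ from the ends of this interval gives $w^2\le C(1+|\xi|)\cN$ to its left and $w^2\le CA^{-1}(1+\xi)\cN$ to its right. As $\sa'\le C\min\{e^\xi,A^2e^{-\xi}\}$, it follows that
\begin{equation}\label{tight}
\sa'w^4\le C(1+\xi^2)e^{-|\xi|}\cN^2,\qquad \int_I\sa'|w|^3\le C\cM^{1/2}\cN .
\end{equation}

\begin{lemma}\label{lem:P}
For each $M_0$ there is $L\ge3$ such that, if $A\ge L$, $B\le1/L$, $\cN<\infty$ and $\cM\le M_0$, then
\[
\cQ+L^{-1}\cN\le\cY\,g(\cY),\qquad\text{where } g(Y):=\max\{LY,-\tfrac12\}.
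\]
\end{lemma}

\begin{proof}
\emph{Step 1: an identity.} Consider first the limiting weight $\sa=1+e^\xi$ on $I=\R$, for which $\beta=\sa'(1-y)=y$. Let $\bar\phi=2(1-y)$ and $\phi=\bar\phi+w$. When $\cN<\infty$, all boundary terms below vanish. We have
\[
e^\xi\bar\phi=2y,\qquad e^\xi\bar\phi^2+2(\sa\bar\phi')'=0,\qquad \int e^\xi\bar\phi^2=\int e^\xi\bar\phi^3=4,\qquad \int\sa\bar\phi'^2=2,
\]
and $\cB=\int\sa w'^2$. Expanding around $\bar\phi$, we find
\[
\cQ=\frac23+\frac13\int e^\xi\phi^3-\int(1+e^\xi)\phi'^2,\qquad \cY=2(q-1),\qquad q:=\frac14\int e^\xi\phi^2 .
\]
If $q>0$, let $n=e^\xi\phi^2/(4q)$ and $N(\xi)=\int_{-\infty}^\xi n$. Integration by parts gives
\begin{align*}
S_1&:=q\int(\phi'+2n)^2=q\int\phi'^2-\frac13\int e^\xi\phi^3+4q\int n^2,\\
S_2&:=\int e^\xi(\phi'+N\phi)^2=\int e^\xi\phi'^2-4q\int n^2-\frac23q .
\end{align*}
Therefore
\begin{equation}\label{SOS}
\cQ=(1-q)\Big(\frac23-\int\phi'^2\Big)-S_1-S_2 .
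\end{equation}
If $q=0$, then $\cQ=2/3$. We draw two consequences.

(a) \emph{If $q\le1$ and $\cQ\ge1-q$, then $w=0$.} Indeed, necessarily $q=1$ and $S_1=S_2=0$. So $\phi=2(1-N)$ and $N(1-N)=N'=e^\xi(1-N)^2$, whence $N=y$.

(b) \emph{If $\int yw=0$ and $\int2yw^2\ge\cB$, then $w=0$.} Apply \eqref{SOS} to $\e w$. Then $q=1+O(\e^2)$, and the terms of order $\e^2$ give $\int2yw^2-\cB\le-\int(w'+2yw)^2$. Thus $w$ is a multiple of $(1-y)^2$, and the multiple is zero.

\emph{Step 2: compactness.} Suppose that the lemma fails for each integer $L=j\ge3$, with $A_j,B_j,w_j$. Then $w_j\ne0$ and
\begin{equation}\label{fail}
\cK_j-\cB_j+\cN_j/j>\cY_j\max\{j\cY_j,-\tfrac12\}\ge0 .
\end{equation}
Because $\sa'\le\sa$, we have $\cB\ge\cN/6$, and the integrand of $\cB-\cM/4$ is a nonnegative quadratic form. By \eqref{wprop} and \eqref{tight}, the region $|\xi|>\ell$ contributes at most $\e_\ell(1+\cM^{1/2})\cN$ to $\cK$ and $\e_\ell\cM^{1/2}$ to $\int\beta w$, where $\e_\ell\to0$ as $\ell\to\infty$, uniformly in $j$. On $[-\ell,\ell]$ we have $w_j^2\le C(\ell,M_0)(1+\cN_j^{1/2})$ for large $j$. Hence $\cK_j\le\cN_j/12+C(M_0)$, and \eqref{fail} shows that $\cN_j$ is bounded.

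Along a subsequence, $w_j\to w$ locally uniformly and weakly in $H^1_{\rm loc}$, and $\cM_j\to\cM(w)+\mu_0$ with $\mu_0\ge0$. Here the functionals of $w$ are those of Step 1. The tail bounds and lower semicontinuity give
\[
\cK_j\to\cK(w),\qquad \cY_j\to Y_\infty:=2(q-1)+\frac{\mu_0}2,\qquad \limsup\cQ_j\le\cQ(w)-\frac{\mu_0}4 .
\]
By \eqref{fail}, $Y_\infty\le0$ and $\liminf\cQ_j\ge-Y_\infty/2$. Thus $q\le1$ and $\cQ(w)\ge1-q$, so $w=0$ by (a). Then $\cK_j\to0$, and $\cN_j\to0$ by \eqref{fail}.

Now let $\hat w$ be a limit, in the same sense, of $w_j/\cN_j^{1/2}$. The left side of \eqref{fail} is $O(\cN_j)$, so $\cY_j/\cN_j^{1/2}\to0$ and $\int y\hat w=0$. Dividing \eqref{fail} by $\cN_j$ gives $\int2y\hat w^2\ge\max\{\cB(\hat w),1/6\}$. This contradicts (b).
\end{proof}

\subsection{A local bound for the specific volume}
The next lemma is a variant of the representation argument of \cite{KS,J} that uses no information outside one cell.

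\begin{lemma}\label{lem:v}
There is a finite function $\Lambda$ on $(0,\infty)$, with $\Lambda(0+)=0$, such that the following holds. Let $J\subset[b(t_1),\infty)$ be a unit interval. Suppose that $|\ln v_0|\le\e$ on $J$ and
\[
\sup_{t\le t_1}\int_J\big(v-\ln v+\theta-\ln\theta-2+|u-u_+|^2\big)\le\e,\qquad
\int_0^{t_1}\!\!\int_J\frac{(|(\ln\theta)_m|-\e)_+^2}v\le\e .
\]
Then $|\ln v|\le\Lambda(\e)$ on $[0,t_1]\times J$.
\end{lemma}

\begin{proof}
Let $K\ge1$ denote numbers that depend only on $\e$ and tend to $1$ as $\e\to0$. Write $\langle\cdot\rangle$ for the mean over $J$, and let $G=\exp\int_{\inf J}^m(u-u_+)$. By the Jensen and Cauchy--Schwarz inequalities, $\langle v\rangle$, $\langle\theta\rangle$ and $G$ lie in $[1/K,K]$. By \eqref{Lag}, $(\ln(v/G))_t-p$ does not depend on $m$. Hence $f=(v/G)/\langle v/G\rangle$ solves
\[
f_t=\frac{\langle\theta/G\rangle}{\langle v/G\rangle}\,(q-f),\qquad q=\frac{\theta/G}{\langle\theta/G\rangle}.
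\]
So $f(t,m)$ is an average of $f(0,m)$ and of the values $q(t',m)$, $t'<t$, and the density of the average in $t'$ is at most $K$.

Choose $\theta^*$ with $|\ln(\theta/\theta^*)|\le\e$ and $|(\ln\theta^*)_m|=(|(\ln\theta)_m|-\e)_+$ on $J$. Let $d(t)=\int_J(\ln\theta^*)_m^2/v$, so that $\int_0^{t_1}d\le\e$. The oscillations of $\ln\theta^*$ and $\sqrt{\theta^*}$ on $J$ are at most $K\sqrt d$ and $K\sqrt{d\max_Jv}$, respectively. Thus
\[
\ln q\ge-\ln K-K\sqrt d,\qquad q\le K+K(1+\e^{-1/2})\,d\max_Jf .
\]
Jensen's inequality gives $\ln f\ge-\ln K-K\sqrt\e$. Gronwall's inequality gives $f\le Ke^{K(\e+\sqrt\e)}$.
\end{proof}

\section{A priori estimates and proof of the main theorems}
Until Section 6 we work under the hypotheses of Theorem \ref{thm1} or \ref{thm2}. Condition \eqref{hyp} holds in both cases.

\subsection{Local existence of solutions}
\begin{proposition}[{\cite[Proposition 3.1]{HLO}; see also \cite{WWZ}}]\label{prop:loc}
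Each admissible datum generates a unique solution on an interval whose length depends only on upper bounds for $\|U_0-U_+\|_{H^1}$, $\sup\rho_0^{-1}$ and $\sup\theta_0^{-1}$.
\end{proposition}
From now on, $U$ is a solution on $[0,T]$.

\subsection{Construction of weight function}
Let $X\in\R$, $0<B\le\delta^{1/8}$ and $A\ge1/\delta$. With $\sa$ from \eqref{weight}, define
\begin{equation}\label{ref}
\xi=\Xi(m-X),\qquad a=\sa(\xi),\qquad \hat U=U_-+\chi(\xi-\ln B)\big(\bar U(m-X)-U_-\big).
\end{equation}
Put $Z=X+\Xi^{-1}(\ln B)$. We only use parameters with $Z>b(t)$. For $m\le Z$ we have $a=1$ and $\hat U=U_-$. The cutoff acts on $\Omega=\{0<\xi-\ln B<1\}$, where $a\le2$ and $a_m\ge c\delta B$; also $|\Omega|\le C/\delta$. Lemma \ref{lem:shock} and \eqref{wprop} give
\begin{equation}\label{aU}
a_m\le C\delta a,\qquad a\big(|\hat U_m|+|\hat U_{mm}|\big)\le C\delta a_m,\qquad \int_Z^\infty\frac{a^2|\hat U_m|^2}{a_m}\le C\delta^2 .
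\end{equation}
With $\Phi(z)=e^z-1-z$, the perturbation and the relative entropy are
\[
W=(\varphi,\psi,\omega)=\Big(\ln\frac v{\hat v},\,u-\hat u,\,\ln\frac\theta{\hat\theta}\Big),\qquad
\eta=\hat\theta\,\Phi(\varphi)+\frac{\psi^2}2+c_v\hat\theta\,\Phi(\omega).
\]
Note that
\begin{equation}\label{deta}
\partial_{\hat U}\eta=\big(-\hat p(e^\varphi-1),\,-\psi,\,\Phi(\varphi)-c_v\omega\big),\qquad |\partial_{\hat U}\eta|\le C(\sqrt\eta+\eta).
\end{equation}
The dissipation density and the history of a particle are
\[
\sd=\frac{e^{-\omega}(u_m-e^\omega\hat u_m)^2+\kappa\hat\theta\omega_m^2}v,\qquad
\sh(t,m)=\sqrt\delta\int_0^t\frac{(|(\ln\theta)_m|-\delta)_+^2}v\,dt' .
\]
The function $\sh$ does not involve the parameters. Since $|(\ln\hat\theta)_m|\le\delta$, we have $\sh_t\le C\sqrt\delta\,\sd$. Set
\[
F=\int a(\eta+\sh),\qquad \bM=\int a_m(\eta+\sh),\qquad \bH=\int_Z^\infty(\eta+\sh),\qquad \bD=\int a\,\sd,
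\]
and
\begin{equation}\label{Fdef}
\cF(t,X,B)=\max_{A\ge1/\delta}(F-\delta A)+1+\delta^{3/4}B\ \ge\ \int(\eta+\sh).
\end{equation}
The derivative $\partial_AF=\int(1-\vartheta)^2(\eta+\sh)$ is either zero or strictly decreasing in $A$. It tends to zero as $A\to\infty$, locally uniformly in $(t,X,B)$. Hence the maximizer is unique, depends continuously on $(t,X,B)$, and satisfies
\begin{equation}\label{cap}
\int(1-\vartheta)^2(\eta+\sh)\le\delta .
\end{equation}
From now on $A$ is this maximizer. Derivatives of $\cF$ may be computed with $A$ frozen, since an increment of the maximum lies between the increments of $F$ at the two maximizers.

\subsection{Construction of shift}
Define the continuous functions
\[
Y(t,X,B)=-2\delta^{-2}\partial_XF,\qquad P(t,X,B)=-\delta^{-3/4}\partial_BF .
\]

\begin{lemma}\label{lem:size}
We have
\begin{equation}\label{HP}
\bH\le4\delta+\frac{C\bM}{\delta B},\qquad \frac14\bH-C\delta\le\delta^{3/4}P\le2\bH+C\delta .
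\end{equation}
If $Y\le2$, then $\bM\le C\delta^2$ and $|Y|\le C\sqrt\bM/\delta$.
\end{lemma}

\begin{proof}
For the first bound, use \eqref{cap} where $\vartheta\le1/2$, and $a_m\ge c\delta B$ on the rest of $(Z,\infty)$. Next,
\[
-\partial_BF=\int_Z^\infty\vartheta^2(\eta+\sh)-\int_\Omega a\,\partial_{\hat U}\eta\cdot\partial_B\hat U .
\]
The first term lies between $\bH/2-\delta$ and $\bH$, by \eqref{cap} and $\vartheta^2+(1-\vartheta)^2\ge1/2$. The second is $O(\sqrt{\delta\bH}+\delta\bH)$, because $|\partial_B\hat U|\le C\delta$. This proves \eqref{HP}. Finally,
\begin{equation}\label{Yform}
\frac{\delta^2}2Y=\bM+\int a\,\partial_{\hat U}\eta\cdot\hat U_m ,
\end{equation}
and the integral is $O(\delta\sqrt\bM+\delta\bM)$ by \eqref{aU} and \eqref{deta}.
\end{proof}

A \emph{jump} at time $t$ replaces $(X,B)$ by a minimizer of
\[
\cF(t,X',B')+\tfrac12\delta^2X'+\delta^{3/4}B'\qquad\text{over }X'\ge X,\quad B\le B'\le\delta^{1/8}.
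\]
A minimizer exists because $\cF\ge0$. The jump lowers $\cF$ by at least $\frac12\delta^2\Delta X+\delta^{3/4}\Delta B$, where $\Delta$ denotes the increment. After a jump,
\begin{equation}\label{after}
Y\le1,\qquad P\le2 .
\end{equation}
These are the first order conditions, except for the bound on $P$ when $B'=\delta^{1/8}$. In that case Lemma \ref{lem:size} gives $\bH\le C\delta^{7/8}$, and so $P=o(1)$.

Start from $(X_0,\delta^{1/8})$, with $X_0$ so large that $x(0,Z)>\delta^{-3}$ and $\sup_{m\ge Z}|\ln v_0|<\delta$. Make a jump at $t=0$. Then follow a solution, given by Peano's theorem, of
\begin{equation}\label{ODE}
\dot X=s+\frac{\Gamma\delta}2\,g(Y),\qquad \dot B=-\delta^{17/8}(1-P)_+B,
\end{equation}
and jump whenever $Y=2$ or $P=3$. Here $g$ comes from Lemma \ref{lem:P}, for a number $M_0=M_0(\gamma,\kappa)$ fixed in Section \ref{sec:lead}. As long as the construction runs, Lemma \ref{lem:size} gives
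\begin{equation}\label{inv}
\bM\le C\delta^2,\quad \bH\le C\delta^{3/4},\quad |\dot X-s|^2\le C\bM,\quad \dot X\ge s-\frac{\Gamma\delta}4,\quad |\dot B|\le2\delta^{17/8}B .
\end{equation}
The first two constants do not depend on $L$. In particular, $X$ and $Z$ are increasing.

\subsection{A priori estimates}
For a small constant $c_0=c_0(\gamma,\kappa)>0$, define
\[
\cE(t)=\cF+\int_0^t\Big[c_0(\bD+\delta\bM+\delta^3B)+b'\eta|_{m=b}\Big]dt'+\sum_{\text{jumps in }[0,t]}\Big(\frac{\delta^2}2\Delta X+\delta^{3/4}\Delta B\Big).
\]

\begin{proposition}\label{prop:main}
If $\delta_0(\gamma,\kappa)$ is small enough, then $(X,B)$ is defined on all of $[0,T]$, and
\begin{gather}
\cE(t)\le\cF(0,X_0,\delta^{1/8}),\qquad x(t,Z(t))\ge1+c\delta t,\label{zero}\\
C_*^{-1}\le v,\theta\le C_*,\qquad \|W\|_{H^1}^2+\int_0^T\big(\|W_m\|^2+\|(\psi,\theta-\hat\theta)_{mm}\|^2\big)dt\le C_* .\label{high}
\end{gather}
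\end{proposition}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:conv}
Propositions \ref{prop:loc} and \ref{prop:main} give a global solution, for which \eqref{zero} and \eqref{high} hold with $T=\infty$. By \eqref{Lag} and \eqref{high}, $U_t$ is bounded in $L^2(t,t+1;L^2)$. Together with the bound on $\|U_m\|$, this makes $t\mapsto U(t)$ uniformly continuous in $L^\infty$. The reference is Lipschitz in time apart from summable jumps. Since $\|W\|_{L^\infty}^4\le C_*\|W_m\|^2$ is integrable in time, $\|W(t)\|_{L^\infty}\to0$. Also $B\to0$, because $B$ is integrable and $B(t')\ge B(t)/2$ for $t\le t'\le t+1$. Thus $U-\bar U(m-X)\to0$ uniformly.

We now return to the variable $x$. Put $X(t)=X_0+st$ for $t<0$, and
\begin{equation}\label{Xt}
\tilde X(t)=\int_{t-2}^{t-1}X(t')\,dt'+\frac{3s}2 .
\end{equation}
The function $X-st$ has summable jumps, and between them its derivative is in $L^2(0,\infty)$. Hence $X-\tilde X$ and $\tilde X'-s$ are bounded, square integrable, and tend to zero. For large $t$ define $\sigma t+\bX(t)=x(t,\tilde X(t))$, and extend $\bX$ to a Lipschitz function on $[0,\infty)$. Then
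\[
\sigma+\dot\bX=(u+v\tilde X')(t,\tilde X)\longrightarrow\bar u(0)+s\bar v(0)=\sigma .
\]
Normalize $U^S$ so that $\bar U(m-X)$ is the state $U^S(\int_0^{m-X}\bar v)$. This argument of $U^S$ differs from $x-\sigma t-\bX$ by a quantity $q$ with
\[
|q|\le C_*|X-\tilde X|+\Big|\int_X^m(v-\bar v)\Big|\le C_*(1+|m-X|)^{3/2}\big(|X-\tilde X|+\sqrt\bM+\|\varphi_m\|+B\big).
\]
The last factor is bounded and square integrable in time, and the middle expression tends to zero for bounded $m-X$. As $v\ge c_*$, changing the argument changes $U^S$ and its first two derivatives by at most $C_*|q|e^{-c_*|m-X|}$. With \eqref{high} and $\partial_x=v^{-1}\partial_m$, this gives \eqref{concl1} and \eqref{concl2}. \qed

\section{Zeroth order estimates}
This section proves \eqref{zero}. We argue on any time interval on which the construction runs. A unit interval $J\subset[Z(t),\infty)$ lies in $[Z(t'),\infty)$ for all $t'\le t$. By the bound on $\bH$ in \eqref{inv}, Lemma \ref{lem:v} applies to $J$ with $\e=C\delta^{1/4}$. Therefore
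\begin{equation}\label{vsmall}
\sup_{m\ge Z(t)}|v(t,m)-1|=o(1).
\end{equation}

\subsection{Relative entropy method}
For a general reference $\hat U(t,m)$, let $\cR=(\cR_1,\cR_2,\cR_3)$ be its residual in \eqref{Lag}, that is, the left sides minus the right sides. Put
\[
\mathsf l=\frac1v-\frac1{\hat v},\qquad \mathsf n=\frac{e^\omega-1}v-\frac\omega{\hat v}=\frac{\Phi(\omega)}v+\omega\,\mathsf l .
\]
Appendix A shows that
\begin{equation}\label{RE}
\eta_t+Q_m+\sd=\sS-\hat p(e^\varphi-1)\cR_1-\psi\cR_2-\omega\cR_3,
\end{equation}
where
\begin{align*}
Q&=\psi(p-\hat p)-\frac{\psi\psi_m+\kappa(\theta-\hat\theta)\omega_m}v-\hat u_m\psi\,\mathsf l-\kappa\hat\theta_m\mathsf n,\\
\sS&=-\hat p\hat u_m\big(\Phi(\omega-\varphi)+\Phi(\varphi)\big)+\hat\theta_t\Phi(\varphi)-(\hat u_m\psi_m+\kappa\hat\theta_m\omega_m)\mathsf l+\hat u_m^2\mathsf n .
\end{align*}
At $m=b$ we have $\psi=\omega=0$, and hence $Q=0$.

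\subsection{Decompositions}
We apply \eqref{RE} with $\dot X=s$ and $\dot B=0$, so that $\hat\theta_t=-s\hat\theta_m$ in $\sS$, and add the rest of \eqref{ODE} by the chain rule. Between jumps this gives
\begin{equation}\label{dF}
\frac{d\cF}{dt}+b'\eta|_{m=b}\le\cJ-\frac{\Gamma\delta^3}4Yg(Y)-\bK+C\int a|\cR|(\sqrt\eta+\eta),
\end{equation}
where
\[
\cJ=\int a_m(Q-s\eta-s\sh)+\int a\big(\sS-(1-C\sqrt\delta)\sd\big),\qquad \bK=\delta^{23/8}(1-P)_+^2B .
\]
The residual is supported in $\Omega$, and $a_m=\sS=0$ for $m<Z$. Let $D_Z=\int_Z^\infty\sd$.

\subsection{Estimates of leading-order terms}\label{sec:lead}
\begin{lemma}\label{lem:lead}
If $D_Z\le1$, then $\cJ-\frac14\Gamma\delta^3Yg(Y)\le-c(\bD+\delta\bM)$.
\end{lemma}

\begin{proof}
The region $m<Z$ contributes at most $-\frac12\int_b^Z\sd$, so we restrict all integrals to $m>Z$. On each unit interval, $\int\eta=o(1)$ and $\int\omega_m^2\le C$, so $\omega=o(1)$. Then $\int\psi_m^2\le C$, so $\psi=o(1)$. With \eqref{vsmall}, we get $W=o(1)$ uniformly and $\eta\sim|W|^2$.

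Decompose
\[
W=\sw\mathbf r+\sz,\qquad \sw=\frac{\psi+\kappa r_3\omega}\nu=:\frac\delta2\,w(\xi).
\]
Then $\sz_2+\kappa r_3\sz_3=0$, and consequently
\begin{equation}\label{orth}
\psi^2+\kappa\omega^2=\nu\sw^2+\sz_2^2+\kappa\sz_3^2,\qquad
\psi_m^2+\kappa\omega_m^2=\nu\sw_m^2+\sz_{2,m}^2+\kappa\sz_{3,m}^2 .
\end{equation}
By \eqref{inv}, $\cM(w)\le C\bM/\delta^2\le M_0$ with $M_0=M_0(\gamma,\kappa)$. This fixes $M_0$ and $L$, and Lemma \ref{lem:P} applies to $w$ when $\delta$ is small. Set
\[
\bT=\int a_m(|\sz|^2+\sh),\qquad \bD_\perp=\int a(\sz_{2,m}^2+\kappa\sz_{3,m}^2),\qquad \bG=\delta^3\cN(w)+\bT+\bD_\perp .
\]
Then $\delta\bM+\int a(\psi_m^2+\omega_m^2+\sd)\le C\bG$. From \eqref{aU} and \eqref{tight} we obtain
\begin{equation}\label{err}
\begin{gathered}
\int a_m\big(|W||(\psi_m,\omega_m)|+|\sw|^3\big)\le C\bG,\\
\int a_m|\sz|\big(\delta|W|+|(\psi_m,\omega_m)|\big)\le C\sqrt\delta\,\bG,\qquad \delta\int_\Omega a_m|W|^2=o(1)\bG .
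\end{gathered}
\end{equation}
For the last bound, note that $\sa'w^2\le C\sqrt B\,\cN$ on $\Omega$.

\smallskip
\noindent$\bullet$ \textbf{Transport.} We expand $\psi(p-\hat p)-s\eta$, where $p-\hat p=\hat p(e^{\omega-\varphi}-1)$. At $\delta=0$ its quadratic part is
\[
-\frac{c_+}2\big[(\varphi-r_1\psi)^2+c_v(\omega-r_3\psi)^2\big]\le-c|\sz|^2 .
\]
Up to errors $o(1)\delta$, we have $\hat p=1+c_+\delta(1-y)$ and $\hat\theta=1+r_3\delta(1-y)$. For $W=\sw\mathbf r$, the coefficients of $\sw^2$ and $\sw^3$ are therefore
\[
c_+\hat p-\frac s2(\hat\theta+1)=\frac{\Gamma\delta}2(1-2y)+o(1)\delta,\qquad \frac\gamma2-\frac{\gamma-2}6+O(\delta)=\frac{2\Gamma}3+O(\delta).
\]
The other terms are $O(\delta|\sz||W|+|\sz||W|^2+|W|^4)$. By Young's inequality they are bounded by a small multiple of $|\sz|^2$ plus $o(1)(\delta\sw^2+|\sw|^3)$. Since $a_m\,dm=\sa'd\xi$,
\[
\int a_m\big(\psi(p-\hat p)-s\eta-s\sh\big)\le\frac{\Gamma\delta^3}4\int_I\sa'\Big(\frac{1-2y}2w^2+\frac{w^3}3\Big)-c\bT+o(1)\bG .
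\]

\noindent$\bullet$ \textbf{Diffusion.} We have
\begin{align*}
Q-\psi(p-\hat p)&=-\psi\psi_m-\kappa\omega\omega_m+o(1)|W||(\psi_m,\omega_m)|+O(\delta^2|W|^2),\\
\sd&=(1+o(1))(\psi_m^2+\kappa\omega_m^2)+O\big(|\hat u_m||W||\psi_m|+\hat u_m^2|W|^2\big).
\end{align*}
By \eqref{orth}, \eqref{err} and $\nu\Xi'=\Gamma\delta(1+O(\delta))$, these terms contribute at most
\[
-\frac{\Gamma\delta^3}4\int_I(\sa'ww'+\sa w'^2)-\bD_\perp+o(1)\bG .
\]

\noindent$\bullet$ \textbf{Compression.} For $W=\sw\mathbf r$, the leading part of $\sS$ is
\[
-\bar u'\Big(\frac\gamma2+\frac1{2\gamma}+\frac{\gamma-1}{2\gamma}\Big)\sw^2=-\Gamma\bar u'\sw^2 .
\]
The cutoff changes $\hat U_m$ by $O(\delta a_m)$, and only on $\Omega$. Since $-a\bar u'\,dm=\delta\beta\,d\xi$, \eqref{aU} and \eqref{err} give
\[
\int a\sS=\frac{\Gamma\delta^3}4\int_I\beta w^2+o(1)\bG .
\]
The three contributions add up to at most $\frac14\Gamma\delta^3\cQ(w)-c\bT-\bD_\perp+o(1)\bG$.

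\smallskip
\noindent$\bullet$ \textbf{Shift.} For $W=\sw\mathbf r$, the leading parts of $\eta$ and $\partial_{\hat U}\eta\cdot\hat U_m$ are $\sw^2$ and $-2\bar u'\sw$. The cutoff contributes $O(\delta\sqrt{B\bM})$ to \eqref{Yform}. Using \eqref{aU} and $\bM\le C\delta^2$, we get
\[
\delta|Y-\cY(w)|\le o(1)\sqrt\bM+C\sqrt\bT,\qquad \delta\big(|Y|+|\cY(w)|\big)\le C\sqrt\bM .
\]
The derivative of $Y\mapsto Yg(Y)$ is bounded by $2L|Y|$. Hence $\delta^3|Yg(Y)-\cY g(\cY)|=o(1)\bG$. By Lemma \ref{lem:P}, the total is at most
\[
-\frac{\Gamma\delta^3}{4L}\cN(w)-c\bT-\bD_\perp+o(1)\bG\le-c\bG .\qedhere
\]
\end{proof}

\subsection{Estimates of remaining terms}
\begin{lemma}\label{lem:large}
The conclusion of Lemma \ref{lem:lead} also holds if $D_Z>1$.
\end{lemma}

\begin{proof}
On a unit interval in $[Z,\infty)$ we have $\int e^\omega\le C$. By \eqref{vsmall} and the Cauchy--Schwarz inequality, the oscillations of $e^{\omega/2}$ and $\psi$ there are at most $C\sqrt{D_Z}$. Thus $\theta+\psi^2\le CD_Z$ on $[Z,\infty)$. In this region \eqref{vsmall} also gives
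\begin{gather*}
\Phi(\omega-\varphi)+|\mathsf n|\le C\eta,\qquad |p-\hat p|\le C(\sqrt\eta+\eta),\qquad (\theta-\hat\theta)^2\le C(1+\theta)\eta,\\
|\psi_m|\le C\sqrt{\theta\sd}+C|\hat u_m|(\sqrt\eta+\eta).
\end{gather*}
Therefore $a_m|Q|+a|\sS|\le C\sqrt{D_Z}\,a_m(\eta+\sqrt{\eta\sd})$. The integral of this is at most
\[
C\sqrt{D_Z}\big(\bM+\sqrt{\delta\bM\bD}\big)\le C\delta^{3/2}\bD .
\]
So $\cJ\le-\bD/2$. Finally, $Yg(Y)\ge0$ and $\delta\bM\le1\le\bD$.
\end{proof}

\begin{lemma}\label{lem:cut}
We have $\delta^3B+\int a|\cR|(\sqrt\eta+\eta)=o(1)(\delta\bM+\bK)$.
\end{lemma}

\begin{proof}
If $P\le1/2$, then $\bK\ge\delta^{23/8}B/4$. If $P>1/2$, then \eqref{HP} gives $\bH\ge\delta^{3/4}/5$, and hence $\delta\bM\ge c\delta^{11/4}B$. This bounds $\delta^3B$.

On $\Omega$, Lemma \ref{lem:shock} gives $\hat u_m=O(\delta^2B)$, $\hat U_m=\hat u_m\mathbf r+O(\delta^3B)$ and $\hat U_{mm}=O(\delta^3B)$. Up to $O(\delta)$, the vector $\mathbf r$ is an eigenvector of the inviscid part of \eqref{Lag} with eigenvalue $s$. Hence $|\cR|\le C\delta^3B$. Since $\int_\Omega\eta\le C\bM/(\delta B)$, the integral is at most $C(\delta^3B\cdot\delta\bM)^{1/2}+C\delta^2\bM$.
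\end{proof}

\subsection{Distance from the boundary and proof of \eqref{zero}}
By \eqref{dF}, Lemmas \ref{lem:lead}--\ref{lem:cut} and the definition of a jump, $\cE$ is nonincreasing if $c_0$ is small. It remains to see that the construction cannot stop.

First, $Z$ stays away from $b$. Let $\ell=\Xi^{-1}(\ln(1/\delta))$, and let $\langle\cdot\rangle$ be the mean over $X+[\ell,\ell+1/\delta]$. On this interval $a_m\ge c$ and $\hat U-U_+=O(\delta^2)$. So $\langle|v-1|+|u-u_+|\rangle\le C\delta^{3/2}$ by \eqref{inv}. The mean position $\langle x\rangle$ does not decrease at jumps. Between jumps, \eqref{inv} and \eqref{hyp} give
\[
\frac d{dt}\langle x\rangle=\langle u+v\dot X\rangle\ge u_++c_++\frac{\Gamma\delta}4-C\delta^{3/2}\ge\frac{\Gamma\delta}{10}.
\]
By \eqref{vsmall} and the bound on $\dot B$,
\[
\langle x\rangle-x(t,Z)\le C\delta^{-1}\ln\frac1{\delta B}\le C\delta^{-2}+C\delta^{9/8}t .
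\]
Since $\langle x\rangle\ge\delta^{-3}$ initially, $x(t,Z)\ge1+c\delta t$.

Second, jumps do not accumulate. Their sizes are summable by the bound on $\cE$. So $(X,B)$ would converge at an accumulation time, with $B>0$, and $Y$ and $P$ would converge as well. This is impossible, because between consecutive jumps one of them increases by at least $1$, by \eqref{after}. This proves \eqref{zero}. \qed

\section{Higher order estimates}
The two lemmas below use only the bound $\cE\le C_*$ and the following properties of the reference. It is close to $U_+$ and takes the boundary values $(u_b,\theta_b)$. Between jumps, $\|\hat U_t\|+\|\hat U_m\|_{H^1}\le C_*$. Its jumps satisfy
\[
\sum\|\Delta\hat U\|_{H^1}\le C_*\sum(\Delta X+\Delta B)\le C_* .
\]
The jumps thus add at most $C_*$ to each integrated inequality, and we do not mention them again.

\subsection{$H^1$-estimates and pointwise bounds}
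We call a function of time \emph{locally bounded in mean} if its integrals over subintervals of $[0,T]$ of length at most one are bounded by $C_*$. The uniform Gronwall lemma says that if $f'\le\alpha f+\alpha_1$, and $f,\alpha,\alpha_1\ge0$ are locally bounded in mean, then $f\le C_*(1+f(0))$. The use of truncations at high temperature follows \cite{LL}.

\begin{lemma}\label{lem:unif}
We have $C_*^{-1}\le v,\theta\le C_*$ and $\|W\|_{H^1}\le C_*$.
\end{lemma}

\begin{proof}
By \eqref{Fdef}, Lemma \ref{lem:v} applies to every cell with $\e=C_*$. This bounds $v$ on both sides, and gives $b'\le C_*$. The function $D_0=1+\int(u_m^2/\theta+\theta_m^2/\theta^2)$ is at most $C_*(1+\bD)$, so it is locally bounded in mean. Estimating oscillations on unit cells gives
\begin{equation}\label{D0}
\|\theta\|_{L^\infty}+\|u\|_{L^\infty}^2\le C_*D_0,\qquad \inf_m\theta\ge c_*e^{-\sqrt{D_0}} .
\end{equation}

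\noindent$\bullet$ \textbf{Gradients in mean.} Testing the momentum equation with $\psi$ gives
\[
\frac d{dt}\|\psi\|^2+c_*\|u_m\|^2\le C_*\big(1+\|p-\hat p\|^2\big)\le C_*D_0 .
\]
So $\|u_m\|^2$ is locally bounded in mean. The energy $\mathsf e=c_v\theta+u^2/2$ satisfies $\mathsf e_t=((\kappa\theta_m+uu_m)/v-pu)_m$. Fix $N$, larger than the boundary value of $\mathsf e$, such that $\mathsf e\le C_*\eta$ on $\{\mathsf e>N\}$. Then
\begin{align*}
\frac d{dt}\int(\mathsf e-N)_+^2+c_*\int_{\mathsf e>N}\theta_m^2&\le C_*\int_{\mathsf e>N}u^2(u_m^2+\theta^2),\\
\frac d{dt}\int(u^2-2N)_+^2+c_*\int_{u^2>2N}u^2u_m^2&\le C_*\int_{u^2>2N}u^2\theta^2 .
\end{align*}
Let $f$ be $\int(\mathsf e-N)_+^2$ plus a large multiple of $\int(u^2-2N)_+^2$. By \eqref{D0},
\[
f'+c_*\int_{\mathsf e>N}\theta_m^2\le C_*\|u_m\|^2+C_*D_0(1+f),\qquad f\le C_*D_0 .
\]
Hence $f\le C_*$. As $\int_{\mathsf e\le N}\theta_m^2\le C_*D_0$, both $\|\theta_m\|^2$ and $\|\theta\|_{L^\infty}^2\le C_*(1+\|\theta_m\|^2)$ are locally bounded in mean.

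\smallskip
\noindent$\bullet$ \textbf{Specific volume.} The function $G=(\ln v)_m-\psi$ solves $G_t+pG=\theta_m/v-p\psi+\hat u_t$. The $L^2$ norm of the right side is locally bounded in mean. By \eqref{D0} and Jensen's inequality, $\int_t^{t+1}\inf_mp\ge c_*$. Since the domain does not grow, Duhamel's formula gives $\|G\|\le C_*$. Thus $\|v_m\|\le C_*$.

\smallskip
\noindent$\bullet$ \textbf{Velocity and temperature.} Suppose that $f_t-\alpha(f_m/v)_m=f_1$, where $\alpha>0$ and $f(t,b(t))$ are constant. Multiply by $-f_{mm}$. The boundary term $\frac12b'f_m(t,b)^2$ and the quantity $\|f_mv_m\|^2$ are at most $C_*\|f_m\|\|f_{mm}\|$. Therefore
\begin{equation}\label{par}
\frac d{dt}\|f_m\|^2+c_*\|f_{mm}\|^2\le C_*\big(\|f_m\|^2+\|f_1\|^2\big).
\end{equation}
For $f=u$ we have $\|f_1\|^2=\|p_m\|^2\le C_*(1+\|\theta_m\|^2)$. So $\|u_m\|\le C_*$, and $\|u_{mm}\|^2$ is locally bounded in mean. For $f=\theta$ we then have $\|f_1\|^2\le C_*(\|\theta\|_{L^\infty}^2+\|u_{mm}\|)$. So $\|\theta_m\|\le C_*$ and $\theta\le C_*$.

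\smallskip
\noindent$\bullet$ \textbf{Lower bound for the temperature.} We have $|\int_0^\omega\sqrt\Phi|\le\int\sqrt{\Phi(\omega)}|\omega_m|\le C_*\sqrt\bD$. Hence $\|\omega\|_{L^\infty}\le1$ outside a set of times of measure at most $C_*$. Since $c_v\theta_t-\kappa(\theta_m/v)_m\ge-\theta^2/(4v)$, the comparison principle gives
\[
\sup_m\theta(t)^{-1}\le\sup_m\theta(t')^{-1}+C_*(t-t')\qquad\text{for }t'\le t.
\]
These two facts give $\theta\ge c_*$. Then $|W|^2\le C_*\eta$, and the lemma follows.
\end{proof}

\subsection{Integrated estimates}
Now let $\cR$ be the full residual of $\hat U$ between jumps, including the motion of $X$ and $B$. Set
\[
\mathcal G=\big\|(|\hat U_m|+|\hat U_{mm}|)W\big\|^2+\|\cR\|^2+\|\partial_m\cR_1\|^2 .
\]

\begin{lemma}\label{lem:int}
We have
\[
\int_0^T\big(\|W_m\|^2+\|(\psi,\theta-\hat\theta)_{mm}\|^2\big)\le C_*+C_*\int_0^T\mathcal G .
\]
\end{lemma}

\begin{proof}
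By Lemma \ref{lem:unif}, the squared $L^2$ norms of $\psi_m$, $\omega_m$ and $\varphi_t=u_m/v-(\hat u_m+\cR_1)/\hat v$ are at most $C_*(\bD+\mathcal G)$. The same holds for the right side $f_1$ of
\[
(\varphi_m-\psi)_t+p\varphi_m=p\omega_m+(p-\hat p)(\ln\hat p)_m+\cR_2-(\cR_1/\hat v)_m .
\]
Multiply by $\varphi_m$, and use $b'\ge0$ and $\psi(t,b)=0$. This gives
\[
\frac d{dt}\int\Big(\frac{\varphi_m^2}2-\psi\varphi_m\Big)+\int p\varphi_m^2\le\int(f_1\varphi_m+\psi_m\varphi_t),
\]
which bounds $\int_0^T\|\varphi_m\|^2$. Now apply \eqref{par} to $\psi$ and then to $\theta-\hat\theta$. The squared norms of the forcing terms are at most $C_*(\|W_m\|^2+\mathcal G)$ and $C_*(\|W_m\|^2+\|\psi_{mm}\|^2+\mathcal G)$, respectively.
\end{proof}

\noindent$\bullet$ \textbf{Proof of Proposition \ref{prop:main}.} For the reference \eqref{ref}, we have $\mathcal G\le C_*(\bM+B)$ by \eqref{aU} and \eqref{inv}. This is integrable by \eqref{zero}. So \eqref{high} follows from Lemmas \ref{lem:unif} and \ref{lem:int}. \qed

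\section{Superposition with a layer}
Let $\e=\|U_0-U_0^*\|_{H^1}$. We add a corrector $V=(V^p,V^u,V^\theta)(t,m)$ to the pressure, velocity and temperature of the reference \eqref{ref}. Hats, $W$, $\eta$, $\cF$ and $\cE$ now refer to the corrected reference. The corrector will involve $X$ only through $\tilde X$ from \eqref{Xt}, which is known one unit of time in advance. It is held fixed in the jumps and in the derivatives that define $Y$ and $P$.

Choose one $X_0$ for all data near $U_0^*$, and let $M-2$ be the value of $\cF(0,X_0,\delta^{1/8})$ for $U_0^*$. We assume that $\cE\le M$ on $[0,T]$ and improve this to $\cE\le M-1$. Since $\cE$ has no upward jumps, this closes a continuity argument. Constants $C_*,c_*$ now depend on $U_0^*$ and $M$, but not on $\e$ or $T$. For small $\e$, the corrected reference has the properties listed at the start of Section 5, so Lemmas \ref{lem:unif} and \ref{lem:int} apply.

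\subsection{Construction of corrector: outflow problem}
For $U_-\in S_3(U_+)$ and $j=\rho_-u_-<0$, stationary layers solve
\[
u_x=j(u-u_-)+\frac{j\theta}u-p_-,\qquad \kappa\theta_x=j\Big(c_v(\theta-\theta_-)-\frac{(u-u_-)^2}2\Big)+p_-(u-u_-);
\]
see also \cite{KNNZ}. Since $u_-+\sqrt{\gamma\theta_-}>\sigma>0$, the linearization at $(u_-,\theta_-)$ has determinant $c_v\rho_-^2(u_-^2-\gamma\theta_-)/\kappa<0$. Its off-diagonal entries are positive, so the components of its stable eigenvector have opposite signs. Along the shock curve, $u_-$ and $\theta_-$ increase together. The stable manifold is therefore transversal to that curve. By the inverse function theorem, $(u_b,\theta_b)$ lies on the stable manifold of a state $U_-$ within $C_*\e$ of the left state for $U_0^*$.

Write this layer as a function of $m-b$. Its difference from $U_-$, and its derivatives, are bounded by $C_*\e\varpi^2$, where $\varpi=e^{-c_*(m-b)}$. Put $\tau=1+t$. The distance estimate in \eqref{zero}, whose proof does not use $\cE$, and the bound on $v$ give $Z-b\ge2c_1\tau$ with $c_1=c_1(U_0^*,M)>0$. Let $V$ be the layer minus $U_-$, multiplied by $\chi(2-2(m-b)/(c_1\tau))$. Nothing then changes for $m>Z$.

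The layer solves \eqref{Lag} exactly when $b'=|j|$, whereas in fact $b'=|j|e^{-\varphi(t,b)}$. Hence $|V_t|+|V_m|+|V_{mm}|\le C_*\e\varpi$. The additional residual and its $m$-derivative are at most
\begin{equation}\label{resout}
C_*\e\varpi\big(|\varphi(t,b)|+e^{-c_*\tau}\big).
\end{equation}

\subsection{Construction of corrector: impermeable wall problem}
Here $U_-$ is unchanged and $b=0$. Put $\tau=t+t_0$, $z=m/\sqrt\tau$ and $\varpi=\tau^{-1}e^{-z}$, with $t_0\ge1$ fixed below.

\smallskip
\noindent$\bullet$ \textbf{The layer.} In \eqref{Theta0}, $q=(\ln\Theta_0)'$ satisfies $q=q(0)\exp(-\int_0^zz'\Theta_0/(2d)\,dz')$. Shooting in $q(0)$ gives a solution such that $\Theta_0-\theta_-$ and its derivatives are $O(\e e^{-cz^2})$. This is the half-line version of the viscous contact wave, see \cite{HLM}.

We also need a solution $\tau^{-1/4}\Theta_1(z)$ of the linearization of $\Theta_t=d(\ln\Theta)_{mm}$ at $\Theta_0$:
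\[
d\Big(\frac{\Theta_1}{\Theta_0}\Big)''+\frac z2\Theta_1'+\frac14\Theta_1=0,\qquad \Theta_1(0)=0,\qquad \Theta_1=z^{-1/2}+O(z^{-5/2})\quad(z\to\infty).
\]
For $\Theta_0\equiv\theta_-$, this is the solution of the heat equation with odd datum $|m|^{-1/2}\operatorname{sgn}m$. In general the coefficients differ from that case by $O(\e e^{-cz^2})$. So the solution with value $0$ and slope $1$ at $z=0$ has the same differentiable expansion, up to a factor that stays away from zero. We divide by this factor.

\smallskip
\noindent$\bullet$ \textbf{The waves.} Let $c_-=\sqrt{\gamma p_-/v_-}>s$, $\iota=(\gamma-1)\theta_-/(\gamma p_-)$, $k_\pm=(\tau\pm m/c_-)^{-1/2}$, and
\[
u^a=\alpha_1k_-+\alpha_2k_+,\qquad p^a=c_-(\alpha_1k_--\alpha_2k_+),\qquad \lambda=\alpha_4\tau^{-1/2}.
\]
The triple $(p^a,u^a,\iota p^a+\alpha_3m^{-1/2})$ solves the inviscid system linearized at $U_-$. Let $\bar V$ be the derivative of $(\bar p,\bar u,\bar\theta)$ with respect to $\delta$, with $U_+$ fixed, and let $V_-=\partial_\delta(p_-,u_-,\theta_-)$. The profile joins a saddle to a node of a planar system that depends smoothly on $\delta$. So $\bar V$ tends to $V_-$ and to $0$ at the two ends, together with its derivatives, at the rate $e^{-3|\Xi|/4}$.

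We require the triple to equal $\lambda V_-$ on the line $m=s\tau$. This determines $\alpha_1,\alpha_2,\alpha_3$ as multiples of $\alpha_4$; in particular
\[
\alpha_{1,2}=\frac{\alpha_4}2\Big(1\mp\frac s{c_-}\Big)^{1/2}\Big(1\pm\frac{\partial_\delta p_-}{c_-}\Big).
\]
Since $c_--s\sim\delta$ and $\partial_\delta p_-=c_-+O(\delta)$, the sum $\alpha_1+\alpha_2$ is a nonzero multiple of $\alpha_4$. We can thus impose $\alpha_1+\alpha_2=-dq(0)/p_-$, and then $|\alpha_i|\le C_*\e$. Set
\begin{gather*}
\Theta=\Theta_0(z)+\alpha_3\tau^{-1/4}\Theta_1(z),\qquad
V^1=\Big(p^a,\ u^a+\frac d{p_-}(\ln\Theta)_m,\ \Theta-\theta_-+\chi(z)\iota p^a\Big),\\
V^0=\chi(\tilde X-m)(V^1-\lambda V_-)+\lambda\bar V(m-\tilde X).
\end{gather*}
The boundary values of the last two components of $V^0$ differ from $(0,\theta_b-\theta_-)$ by at most $C_*\e\tau^{-3/4}$. We obtain $V$ by subtracting this discrepancy times $\chi(1-m/\tilde X)$.

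In \eqref{ODE} and in the derivation of \eqref{dF}, replace $s$ by $s+\lambda\partial_\delta s$. The assumption $\cE\le M$ gives $|X-st|\le C_*(1+\sqrt t)$ and $|X-\tilde X|+|\tilde X'|\le C_*$. Fix $t_0$ so large that $\tilde X\le\frac12(s+c_-)\tau$. Then $k_-$ is regular wherever it is used. Also $\tilde X\ge c_*\tau$.

\smallskip
\noindent$\bullet$ \textbf{Bounds.} Put $\varsigma=\tau^{-1/2}e^{-3|\xi|/4}$. From the formulas, $|V|\le C_*\e$ and
\begin{equation}\label{Vb}
\begin{aligned}
|V_t|+|V^u_m|&\le C_*\e\big(\varsigma+(\varpi+\tau^{-5/4})\mathbf 1_{m<\tilde X}\big),\\
|V_m|+|V_{mm}|&\le C_*\e\big(\varsigma+(\tau^{1/2}\varpi+\tau^{-3/4})\mathbf 1_{m<\tilde X}\big).
\end{aligned}
\end{equation}
We have $a\le C_*$ for $m<\tilde X$. On $I$ we have $\sa e^{-3|\xi|/4}\le C\sa'^{3/4}$ and $\sa^2\le Ce^{|\xi|}\sa'$. Young's inequality and the Cauchy--Schwarz inequality then give
\begin{equation}\label{pair}
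a\varsigma\le C_*(a_m+B+\tau^{-2}),\qquad \int ae^{-2|\xi|/3}|W|\le C_*\sqrt{\bM+B}.
\end{equation}

\noindent$\bullet$ \textbf{Residual.} Besides the term treated in Lemma \ref{lem:cut}, there are three contributions.

(i) The state $(p,u,\theta)=(p_-,d(\ln\Theta)_m/p_-,\Theta)$ solves the first and third equations of \eqref{Lag} up to $u_m^2/v$ and multiples of $\Theta_t-d(\ln\Theta)_{mm}$. The latter is quadratic in $\alpha_3\tau^{-1/4}\Theta_1$. Its residual in the second equation is $u_t-(u_m/v)_m$. The acoustic part solves the linearized inviscid system except for the cutoff $\chi(z)$. All these errors, the viscous and quadratic acoustic terms, the cross terms, and the residual of the boundary correction are at most $C_*\e\tau^{-3/2}(1+z)^{-1/2}$ for $m<\tilde X$. Their $L^2$ norm is at most $C_*\e\tau^{-6/5}$.

(ii) For constant $\lambda$, the profile corrected by $\lambda\bar V$ is a traveling wave of speed $s+\lambda\partial_\delta s$, up to $C_*\lambda^2e^{-3|\xi|/4}$. The term $\dot\lambda(\bar V-\chi(\tilde X-m)V_-)$ is at most $C_*\e\tau^{-3/2}e^{-3|\xi|/4}$. By the matching on $m=s\tau$ and the bound on $X-st$,
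\[
|V^1-\lambda V_-|\le C_*\e\tau^{-1}(1+|m-X|)\qquad\text{for }m<\tilde X.
\]
Including the effect of centering $\bar V$ at $\tilde X$ instead of $X$, the residual produced at the shock is at most
\[
C_*\e f(t)e^{-2|\xi|/3},\qquad f=\tau^{-1}+\tau^{-1/2}\big(|X-\tilde X|+|\tilde X'-s|\big).
\]
As in Section \ref{sec:conv}, the last bracket is a square integrable function plus $O(|\lambda|)$. So $\int_0^Tf^2\le C_*$.

(iii) The interaction of $V$ with the part of the profile removed in \eqref{ref} is supported where $a\le2$, and has $L^2$ norm at most $C_*\e B$.

The same bounds hold for $\partial_m\cR_1$.

\subsection{Proof of Theorem \ref{thm3}}
The corrector changes the reference by at most $C_*\e$, and its derivatives in $X$ and $B$ by a relative amount $C_*\e$. So Lemma \ref{lem:size}, \eqref{inv} and \eqref{vsmall} persist for small $\e$, with the modified speed in the wall case. Lemmas \ref{lem:lead} and \ref{lem:large} are inequalities for the functions $W$ and $\sh$ at a fixed time, and they use only these bounds. By Lemma \ref{lem:unif}, the corrector changes their two sides by at most
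\[
C_*\e(\bM+\bD)+C_*\int a\Big[\big(|V_t|+|V^u_m|+|V_m|^2\big)|W|^2+|V_m||W|\sqrt\sd\Big].
\]
We insert the bounds on $V$ and on the residuals, and use \eqref{pair}. With $f=0$ in the outflow case, we obtain between jumps
\[
\frac{d\cE}{dt}\le C_*\e\Big(\bD+\bM+B+b'\eta|_{m=b}+f^2+\tau^{-6/5}+\int\varpi|W|^2\Big).
\]
Let $\mathcal I=\int_0^T\!\int\varpi|W|^2$. The same bounds give $\int_0^T\mathcal G\le C_*(1+\e\mathcal I)$. Thus, for small $\e$,
\begin{equation}\label{boot}
\cE\le M-\frac32+C_*\e(1+\mathcal I),\qquad \int_0^T\|W_m\|^2\le C_*(1+\e\mathcal I).
\end{equation}
It remains to prove that $\mathcal I\le C_*$.

\smallskip
\noindent$\bullet$ \emph{Case I) Outflow problem.} Since $b'\ge c_*$, we have $\int\varpi|W|^2\le C_*(b'\eta|_{m=b}+\|W_m\|^2)$. The claim follows from \eqref{boot}.

\smallskip
\noindent$\bullet$ \emph{Case II) Impermeable wall problem.} We adapt the weighted estimate of Huang--Li--Matsumura \cite{HLM}. Since $\varpi\le Cm^{-2}$, Hardy's inequality gives $\int\varpi\omega^2\le C\|\omega_m\|^2$. Let $\pi=\omega-\varphi=\ln(p/\hat p)$. By \eqref{Lag},
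\[
(\ln p)_t+\gamma\frac{u_m}v=(\gamma-1)\Big[\Big(\frac{\kappa\theta_m}{v\theta}\Big)_m+\frac{\kappa\theta_m^2}{v\theta^2}+\frac{u_m^2}{v\theta}\Big].
\]
Hence both $\psi_t+\hat p\pi_m$ and $\pi_t+\gamma\psi_m/\hat v$ have the form $\partial_mf_1+f_2$, with
\[
|f_1|\le C_*\big(|W_m|+|\hat U_m||W|\big),\qquad |f_2|\le C_*\big((|W_m|+|\hat U_m|)(|W|+|W_m|)+|\cR|\big).
\]
Let $G=\int_0^m\varpi$. Then $G(t,0)=0$, $G+\varpi\le2\tau^{-1/2}$ and $|G_t|\le C\tau^{-3/2}$. Integration by parts gives
\begin{multline*}
\frac12\int\varpi\Big(\hat p\pi^2+\frac\gamma{\hat v}\psi^2\Big)\le\frac d{dt}\int G\psi\pi+C_*\big(\tau^{-3/2}+\|W_m\|^2\big)\\
+C_*\tau^{-1/2}\int\big(|W|^2|W_m|+|\hat U_m||W|^2+|\cR||W|\big).
\end{multline*}
The cubic term is at most $C_*\tau^{-1/2}\|W_m\|^{3/2}\le C_*(\|W_m\|^2+\tau^{-2})$. By \eqref{Vb} and \eqref{pair},
\[
\tau^{-1/2}|\hat U_m|\le C_*(a_m+B+\tau^{-5/4}+\e\varpi).
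\]
Also $\int|\cR||W|\le C_*(\bM+B+f^2+\tau^{-6/5})$, and $\int G\psi\pi$ is bounded, with summable jumps. Integrating in time and using \eqref{boot}, we get $\mathcal I\le C_*(1+\e\mathcal I)$. This proves the claim.

\smallskip
For small $\e$, \eqref{boot} now gives $\cE\le M-1$. So the solution is global and \eqref{high} holds. The argument of Section \ref{sec:conv} gives $\|W\|_{L^\infty}\to0$, $B\to0$, and the shift $\bX$. The corrector differs from the layer minus $U_-$ by a term that tends to zero uniformly. Finally,
\[
\Big|x(t,m)-\int_b^m\hat v\Big|\le C_*(m-b)\|W\|_{L^\infty}.
\]
This identifies the layer in the variable $x$, on the scale $1$ in the outflow case and on the scale $\sqrt t$ at the wall. \qed

\appendix
\section{Relative entropy}
We verify \eqref{RE}. We have $\partial_U\eta=(\hat p-\hat\theta/v,\ \psi,\ c_v(1-e^{-\omega}))$, and $\partial_{\hat U}\eta$ is given in \eqref{deta}. Insert the equations for $U$ and $\hat U$ into $\eta_t$. Apart from $\hat\theta_t\Phi(\varphi)$ and the residuals, there are three groups of terms. The pressure terms are
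\[
(\hat p-p)u_m-\psi(p-\hat p)_m-\hat p\hat u_m(e^\varphi-1-\omega)
=-\big(\psi(p-\hat p)\big)_m-\hat p\hat u_m\big(\Phi(\omega-\varphi)+\Phi(\varphi)\big).
\]
Since $e^{-\omega}\theta_m=\hat\theta\omega_m+\hat\theta_m$, the thermal terms are $\kappa$ times
\[
(1-e^{-\omega})\Big(\frac{\theta_m}v\Big)_m-\omega\Big(\frac{\hat\theta_m}{\hat v}\Big)_m
=\Big(\frac{(\theta-\hat\theta)\omega_m}v+\hat\theta_m\mathsf n\Big)_m-\frac{\hat\theta\omega_m^2}v-\hat\theta_m\omega_m\mathsf l .
\]
The viscous terms are
\begin{multline*}
\psi\Big(\frac{u_m}v-\frac{\hat u_m}{\hat v}\Big)_m+(1-e^{-\omega})\frac{u_m^2}v-\omega\frac{\hat u_m^2}{\hat v}\\
=\Big(\frac{\psi\psi_m}v+\hat u_m\psi\,\mathsf l\Big)_m-\frac{e^{-\omega}(u_m-e^\omega\hat u_m)^2}v-\hat u_m\psi_m\mathsf l+\hat u_m^2\mathsf n .
\end{multline*}
Adding the three groups gives \eqref{RE}. \qed

\begin{thebibliography}{99}
\bibitem{GS} C. Guo and X. Song, Stability of viscous shocks in planar non-isentropic radiative magnetohydrodynamics on the half-line with large initial perturbations, arXiv:2612.09845.
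\bibitem{HLM} F. Huang, J. Li and A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier--Stokes system, \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{HKLO} X. Huang, M.-J. Kang, H. Lee and H. Oh, Long-time dynamics toward a generic composite wave for the inflow problem of the Navier--Stokes--Fourier system, arXiv:2608.23186.
\bibitem{HLO} X. Huang, H. Lee and H. Oh, Stability of viscous shock for the Navier--Stokes--Fourier system: outflow and impermeable wall problems, arXiv:2509.02215.
\bibitem{J} S. Jiang, Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains, \emph{Comm. Math. Phys.} 200 (1999).
\bibitem{KOW} M.-J. Kang, H. Oh and Y. Wang, Asymptotic behavior toward viscous shock for the outflow problem of barotropic Navier--Stokes equations, arXiv:2505.08171.
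\bibitem{KV} M.-J. Kang and A. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system, \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, Time-asymptotic stability of generic Riemann solutions for compressible Navier--Stokes--Fourier equations, \emph{Arch. Ration. Mech. Anal.} 249 (2025).
\bibitem{KNNZ} S. Kawashima, T. Nakamura, S. Nishibata and P. Zhu, Stationary waves to viscous heat-conductive gases in half-space: existence, stability and convergence rate, \emph{Math. Models Methods Appl. Sci.} 20 (2010).
\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977).
\bibitem{LL} J. Li and Z. Liang, Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded domains with large data, \emph{Arch. Ration. Mech. Anal.} 220 (2016).
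\bibitem{MM} A. Matsumura and M. Mei, Convergence to travelling fronts of solutions of the $p$-system with viscosity in the presence of a boundary, \emph{Arch. Ration. Mech. Anal.} 146 (1999).
\bibitem{Sa} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976).
\bibitem{WWZ} L. Wan, T. Wang and Q. Zou, Stability of stationary solutions to the outflow problem for full compressible Navier--Stokes equations with large initial perturbation, arXiv:1503.03922.
\bibitem{WY} X. Wu and Q. Yuan, Orbital stability and an explicit asymptotic shift formula for isentropic Navier--Stokes shocks of arbitrary strength under large perturbations, arXiv:2612.40865.
\bibitem{ZZ} L. Zhang and H. Zhao, Stability of viscous shock waves of the compressible Navier--Stokes system with large initial perturbations, arXiv:2611.29329.
\end{thebibliography}

\end{document}
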